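\documentclass[aps,pra,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}
\title{Exact Thermodynamic Cost of Computation and Its Finite-Time Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the algorithmic form of Landauer's principle, the cost $E(\eta,\zeta)$ of replacing a string $\eta$ by a string $\zeta$ is the least number of bits that an otherwise reversible computer must be given and must erase. Since the 1990s it has been known to equal the sum of Kolmogorov complexities $K(\zeta|\eta)+K(\eta|\zeta)$ up to a logarithmic term. We determine it up to an additive constant: it is the essentially unique solution of $E=K(\zeta,E|\eta)+K(\eta,E|\zeta)$. The logarithmic term turns out to be a real cost. We identify it for every pair of strings, and prove that its maximum over strings of at most $n$ bits is $\log_2 n+O(1)$. Randomized and quantum machines with constant success probability save only $O(1)$ bits.

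We also find the cost in finite time, again up to a constant, when the programs are run as black boxes. With $N$ calls to programs of $a$ and $b$ bits for the two directions, it is $\varphi(a)+\varphi(b)$, where $\varphi(m)=\min\{n,\,m+(m-\kappa\log_2N)_+\}$. Here $\kappa=1$ for classical and $\kappa=2$ for quantum circuits. Fast computation can therefore double the cost, and the largest quantum advantage in this model is a factor $3/2$.
\end{abstract}

\maketitle
\tableofcontents

\bigskip
\noindent\textbf{\Large Notations:}\\[1ex]
$\bullet$ $\eta,\zeta\rightarrow$ input and output binary strings\\
$\bullet$ $\varnothing\rightarrow$ the empty string\\
$\bullet$ $|p|\rightarrow$ length of the string $p$\\
$\bullet$ $K\rightarrow$ plain Kolmogorov complexity\\
$\bullet$ $\log\rightarrow\log_2$\\
$\bullet$ $\lambda(m)\rightarrow\log(|m|+2)$, for a number $m$\\
$\bullet$ $(m)_+\rightarrow\max\{m,0\}$\\
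$\bullet$ $\|X\|_2^2\rightarrow\mathrm{Tr}\,X^\dagger X$\\

\noindent\textbf{\Large Acronym:}\\[1ex]
$\bullet$ LP $\rightarrow$ Landauer's Principle\\
$\bullet$ KC $\rightarrow$ Kolmogorov Complexity\\
$\bullet$ TM $\rightarrow$ Turing Machine

\section{Introduction}

In 1961 Landauer attached a heat of at least $k_BT\ln2$ to the erasure of a bit~\cite{landauer}. Bennett then showed that every computation can be made reversible, so that Landauer's principle (LP) charges only for the records that are finally thrown away~\cite{bennett}. Records can be compressed first, and this led Zurek to describe the cost of an individual computation by Kolmogorov complexity (KC)~\cite{zurek}.

Li and Vit\'anyi~\cite{lv} and Bennett, G\'acs, Li, Vit\'anyi and Zurek~\cite{bglvz} turned this idea into a theorem. If $E(\eta,\zeta)$ counts the bits provided and the bits erased in the best conversion of $\eta$ into $\zeta$, then
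\begin{equation}\label{old}
E(\eta,\zeta)=K(\zeta|\eta)+K(\eta|\zeta)+O(\log E(\eta,\zeta)).
\end{equation}
This is Theorem~1 of the review by Chattopadhyay, Misra, Pandit and Paul~\cite{review}. The error given there is $2[K(K(\zeta|\eta)|\zeta)+K(K(\eta|\zeta)|\eta)]$, which is at most $4\log n+O(1)$ for $n$-bit strings.

Later work has mostly widened the physical setting. Kolchinsky derived a version of Zurek's heat bound for noisy and quantum processes~\cite{kolchinsky}, and Ebtekar and Hutter developed a general algorithmic thermodynamics~\cite{eh}. Constant precision has been studied for a different quantity, the length of one program that works in both directions~\cite{bauwens}. For $E$ itself we know of no formula with better than logarithmic precision. \textit{Is the logarithmic term a defect of the proof, or must a computer really pay it?}

Equation~\eqref{old} also assumes unlimited time. A string $\eta$ with a $b$-bit program running in time $t$ can be erased at cost about $2b$ in time $O(t)$, or at cost about $b$ in time $O(2^{|\eta|}t)$. A hierarchy of costs for exponential time bounds is known by diagonalization~\cite{lv,vitanyi}. Vit\'anyi notes that the two upper bounds leave open how much time the lower cost requires~\cite{vitanyi}. Recent results show that limited circuit size or few oracle queries obstruct optimal erasure~\cite{munson,zhao,arora}, and that quantum queries can save energy~\cite{meier}. \textit{How many bits does a doubling of the running time save?}

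In this article we answer the first question in full, and the second for black-box methods.

\begin{center}\textbf{Scope of the article}\end{center}

Sec.~\ref{found} fixes the definitions. Sec.~\ref{unlimited} gives the cost up to a constant (Theorem~1), determines the logarithmic term (Theorem~2), and extends the lower bound to noisy and quantum machines (Theorem~3). Sec.~\ref{finite} gives the finite-time cost (Theorem~4). We conclude in Sec.~\ref{concl}. The proofs are in the appendices.

\begin{center}\textbf{Areas not covered in this article}\end{center}

We use the bit-counting cost of~\cite{lv,bglvz,review} throughout. The friction of finite-speed driving and the finite size of the bath are not modeled, and time means computational time. Inputs and outputs are classical strings, even when the machine is quantum.

\section{Mathematical Foundations}\label{found}

The complexity $K(x|y)$ is the length of a shortest program that prints $x$ from $y$ on a fixed optimal Turing machine (TM), and $K(x)=K(x|\varnothing)$. As in~\cite{review}, programs need not be self-delimiting; this quantity is often written $C$. Tuples and integers are encoded computably.

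The axioms of~\cite{lv,review} make reversible steps free and charge one unit for each auxiliary bit provided or erased. All provided bits can be moved to the start and all erasures to the end. The maps computed by reversible TMs are exactly the injective partial computable maps~\cite{bennett,bglvz}. This gives the standard definition.

\smallskip
\noindent\textbf{Definition 1.} A \textit{reversible machine} is an injective partial computable map $R:(\eta,p)\mapsto(\zeta,q)$. We call $p$ the provided string and $q$ the garbage, and set
\[
E_R(\eta,\zeta)=\min\{|p|+|q|:R(\eta,p)=(\zeta,q)\}.
\]
There is a reversible machine $U$ with $E_U\le E_R+c_R$ for every $R$~\cite{lv}. The \textit{thermodynamic cost} is $E=E_U$, in units of $k_BT\ln2$.

\smallskip
Constants in $O(\cdot)$ may depend on the fixed machines, but never on the strings. We use four elementary facts.

\smallskip
\noindent(F1) The relation $K(x|y)\le m$ is computably enumerable. For fixed $y$ and $m$ it holds for fewer than $2^{m+1}$ objects $x$.

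\noindent(F2) $K(F(p,y)|y)\le|p|+O(1)$ for each partial computable $F$. In particular, a decoder may use the length of its program.

\noindent(F3) An integer $m$ has a self-delimiting code $\overline m$ of length $O(\lambda(m))$.

\noindent(F4) If $0\le x\le d+O(\lambda(x))$, then $x\le d+O(\lambda(d))$. Indeed, the hypothesis first gives $x\le2|d|+O(1)$.

\section{Thermodynamic Cost in Unlimited Time}\label{unlimited}

\subsection{Exact Cost}

Running a reversible machine forward from $(\eta,p)$ reveals $\zeta$, and it also reveals the total $|p|+|q|$. Running it backward from $(\zeta,q)$ reveals $\eta$ and the same total. Both records must therefore describe the cost of the computation. Our first theorem says that nothing else is missing from Eq.~\eqref{old}. For an integer $e\ge0$ put
\[
\Phi(e)=K(\zeta,e|\eta)+K(\eta,e|\zeta).
\]

\noindent\textbf{Theorem 1:} For all $\eta$ and $\zeta$, the cost $E=E(\eta,\zeta)$ satisfies
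\begin{equation}\label{exact}
E=K(\zeta,E|\eta)+K(\eta,E|\zeta)+O(1).
\end{equation}
This equation determines $E$: if $|e-\Phi(e)|\le d$, then $|e-E|\le d+O(\lambda(d))$. Explicitly,
\begin{equation}\label{minform}
E=\min\{e:\Phi(e)\le e\}+O(1).
\end{equation}
Every optimal run is provided with $K(\zeta,E|\eta)+O(1)$ bits and erases $K(\eta,E|\zeta)+O(1)$ bits.

\smallskip
The proof is in Appendix~\ref{A}. Fixed-point formulas have appeared before for plain KC, in Levin's expression of it through prefix complexity and in the additivity theorem of Bauwens and Shen (see~\cite{additivity} for both).

\subsection{Size of the Logarithmic Term}

Write $a=K(\zeta|\eta)$ and $b=K(\eta|\zeta)$, and let
\[
D(\eta,\zeta)=E(\eta,\zeta)-a-b
\]
be the error in Eq.~\eqref{old}. It is governed by how hard it is to obtain one of the two numbers $a,b$ from the other when both strings are known. Put
\[
\Delta_1=K(b|\eta,\zeta,a),\qquad \Delta_2=K(a|\eta,\zeta,b),
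\]
and $\Delta=\max\{\Delta_1,\Delta_2\}$.

\smallskip
\noindent\textbf{Theorem 2:} (i) For all $\eta$ and $\zeta$,
\begin{equation}\label{second}
D(\eta,\zeta)=\Delta+O(\lambda(\Delta)).
\end{equation}
(ii) For all $n\ge1$,
\begin{equation}\label{worst}
\max_{|\eta|,|\zeta|\le n}D(\eta,\zeta)=\log n+O(1).
\end{equation}

The proof is in Appendix~\ref{B}. Thus Eq.~\eqref{old} is false with any error $o(\log n)$, and the optimal coefficient of $\log n$ is one. For erasure, the extra cost is the ``complexity of complexity'' studied by G\'acs~\cite{gacs}.

\smallskip
\noindent\textbf{Corollary 1:} (i) With $\Delta'=K(K(\eta)|\eta)$,
\[
E(\eta,\varnothing)=K(\eta)+\Delta'+O(\lambda(\Delta')).
\]
(ii) Fix $0<\gamma<1$. For every large $n$ there is an $n$-bit string $\eta$ such that each run of $U$ erasing it with at most $\gamma\log n$ provided bits leaves at least
\[
K(\eta)+n^{1-\gamma}/(\log n)^{O(1)}
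\]
bits of garbage.

\smallskip
Part (ii) concerns the erased bits alone, which are the ones that produce heat under LP. Withholding a fraction of the logarithmic advice raises the heat polynomially above Zurek's value $K(\eta)$.

\subsection{Noisy and Quantum Computation}

One might hope to avoid the extra cost by randomness or interference. We allow any effective dynamics that does not expel entropy by itself.

\smallskip
\noindent\textbf{Definition 2.} A \textit{protocol} is a matrix of transition probabilities $W(\zeta,q|\eta,p)\ge0$ that is computably approximable from below and has all row sums and all column sums at most one.

\smallskip
Reversible machines are protocols. A quantum operation $\Lambda(\rho)=\sum_iL_i\rho L_i^\dagger$ with $\sum_iL_i^\dagger L_i\le I$ and $\sum_iL_iL_i^\dagger\le I$ gives the protocol
\[
W(\zeta,q|\eta,p)=\langle\zeta,q|\Lambda(|\eta,p\rangle\langle\eta,p|)|\zeta,q\rangle,
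\]
whenever these numbers are approximable from below. This includes computable unitary evolution with unital noise. In the quantum case the provided register may hold any state.

\smallskip
\noindent\textbf{Theorem 3:} Fix a protocol, and let $k\ge1$ be an integer. Suppose that some state of $u$ provided bits or qubits takes $\eta$ to $\zeta$, with at most $v$ garbage bits, with probability greater than $2^{-k}$. Then
\begin{equation}\label{noise}
u+v\ge E(\eta,\zeta)-2k-O(\lambda(k)).
\end{equation}
The coefficient $2$ cannot be lowered.

\smallskip
The proof is in Appendix~\ref{C}. Since $U$ is itself a protocol, Eqs.~\eqref{exact}--\eqref{worst} also describe the least cost for randomized and quantum machines with any fixed success probability.

\section{Thermodynamic Cost in Finite Time}\label{finite}

\subsection{Black-Box Model: Basic Aspect}

The known conversion procedures use programs only by running them. We model the two directions by black boxes
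\begin{align*}
f&:\{0,1\}^a\times\{0,1\}^n\to\{0,1\}^n,\\
g&:\{0,1\}^b\times\{0,1\}^n\to\{0,1\}^n,
\end{align*}
where $a$ and $b$ are now program lengths. A pair $(\eta,\zeta)$ is \textit{linked} if $f(p,\eta)=\zeta$ and $g(q,\zeta)=\eta$ for some $p,q$. For example, let both boxes run the universal TM for $t$ steps on a padded program. Then every pair whose $t$-bounded conditional complexities are below $a$ and $b$ is linked.

A \textit{call} adds a value of $f$ or $g$, bitwise modulo two, to a target register. The box and its arguments are read from other registers. A \textit{circuit} alternates calls with gates independent of $f$ and $g$. The gates are permutations of bit strings in the classical case ($\kappa=1$) and unitaries in the quantum case ($\kappa=2$). There is an $n$-bit data register and a workspace of any size.

\smallskip
\noindent\textbf{Definition 3.} A circuit \textit{converts} $\eta$ into $\zeta$ with $u$ provided and $v$ erased bits if the following holds for some state of the first $u$ work bits.\\
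1. It starts with data $\eta$ and all other work bits zero.\\
2. With probability at least $2/3$, it ends with data $\zeta$ and all work bits beyond the first $v$ zero.\\
The provided state may depend on $f,g,\eta,\zeta$. Let $E_\kappa(n,a,b,N)$ be the least $u+v$ for which one circuit with at most $N$ calls converts every linked pair, for all $f$ and $g$.

\subsection{Black-Box Model: Thermodynamic Aspect}

\noindent\textbf{Theorem 4:} There is an absolute constant $N_0$ such that for $\kappa\in\{1,2\}$, all $n,a,b$ and all $N\ge N_0$,
\begin{gather}
E_\kappa(n,a,b,N)=\varphi(a)+\varphi(b)+O(1),\label{trade}\\
\varphi(m)=\min\{n,\ m+(m-\kappa\log N)_+\}.\nonumber
\end{gather}

The proof is in Appendix~\ref{Dapp}. It also describes the achievable pairs $(u,v)$, and its lower bound holds for most random instances when $n-a$ and $n-b$ are large.

Suppose that $n\ge2\max\{a,b\}$. With polynomially many calls the cost is $2(a+b)-O(\log n)$, twice the value suggested by Eq.~\eqref{old}. So the factor two in the fast erasure of~\cite{lv,vitanyi} is optimal for black-box methods. Each doubling of $N$ saves one bit per direction classically and two bits quantumly, until that direction reaches its unlimited-time cost.

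For $a=b=m$ and $N=2^{m/2}$, the classical cost is $3m+O(1)$ and the quantum cost is $2m+O(1)$. This ratio is the largest possible, because $m+(m-k)_+\le\frac32[m+(m-2k)_+]$ for all $k\ge0$.

Under a cryptographic assumption the surcharge for speed also applies to ordinary machines. The argument is the usual distinguishing one, which was applied to the erasure of quantum states in~\cite{zhao}.

\smallskip
\noindent\textbf{Proposition 1:} Fix $0<\gamma<1$. Let $G:\{0,1\}^b\to\{0,1\}^{3b}$ be an injective polynomial-time family such that, for large $b$, no Boolean circuit of size $2^{\gamma b}$ distinguishes its output from uniform with advantage $1/10$. Then $E(G(s),\varnothing)\le b+O(1)$ for every seed $s$. However, a reversible TM limited to time polynomial in $b$ pays at least $(1+\gamma)b-O(\log b)$ to erase $G(s)$, for at least $4/5$ of the seeds when $b$ is large.

\section{Conclusion and Future Direction}\label{concl}

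Equation~\eqref{exact} gives the thermodynamic cost of an individual computation up to a constant, which is the precision to which that cost is defined. The logarithmic term in the earlier formula is the price of describing the cost itself, and neither noise nor quantum coherence removes it. When time is limited, the leading term changes too, and there quantum search does reduce the cost.

Two questions remain. The lower bound of Theorem~4 concerns black boxes, and we do not know how much a machine can gain by inspecting the programs it runs. It is also open whether Eq.~\eqref{exact} has an analogue when the input and output are quantum states.

\appendix

\section{Theorem on the exact cost}\label{A}

We begin with a way to build reversible machines. It is a variant of the enumeration and edge-labeling method of~\cite{bglvz}. The two ends of an edge are labeled separately, and all label lengths are handled in a single enumeration, so the machine never has to be told a length.

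\smallskip
\noindent\textbf{Lemma 1:} Let $r\ge0$ and let $\Gamma$ be a computably enumerable set of quadruples $(\eta,u,\zeta,v)$. Suppose that at most $2^{u+r}$ of them begin with any given $(\eta,u)$, and at most $2^{v+r}$ end with any given $(\zeta,v)$. Then there is a reversible machine $R$ with $E_R(\eta,\zeta)\le u+v+2r$ for every quadruple in $\Gamma$. It is obtained effectively from $r$ and the enumeration of $\Gamma$.

\textbf{\textit{Proof:}} Enumerate $\Gamma$ without repetition. When $(\eta,u,\zeta,v)$ appears:
\begin{itemize}
\item Take the first $p$ of length $u+r$ for which $(\eta,p)$ is not yet an input of $R$.
\item Take the first $q$ of length $v+r$ for which $(\zeta,q)$ is not yet an output of $R$.
\item Set $R(\eta,p)=(\zeta,q)$.
\end{itemize}
The counting hypotheses ensure that $p$ and $q$ exist. No input or output is used twice, so $R$ is an injective partial computable map. $\square$

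\smallskip
\noindent\textbf{Proof of Theorem 1.} By (F2) and (F3),
\begin{equation}\label{lip}
|\Phi(e)-\Phi(e')|=O(\lambda(e-e')).
\end{equation}

\textbf{\textit{Claim 1:}} If $U(\eta,p)=(\zeta,q)$ and $e=|p|+|q|$, then $K(\zeta,e|\eta)\le|p|+O(1)$ and $K(\eta,e|\zeta)\le|q|+O(1)$.

\textbf{\textit{Proof:}} The pair $(\zeta,e)$ is computed from $(\eta,p)$ by running $U$. The pair $(\eta,e)$ is computed from $(\zeta,q)$ by running $U^{-1}$, which is partial computable because $U$ is injective. Apply (F2). $\square$

\textbf{\textit{Claim 2:}} There is an integer constant $c$ such that $\Phi(e)\le e$ implies $E\le e+c$.

\textbf{\textit{Proof:}} Let $\Gamma$ consist of the quadruples with
\[
K(\zeta,u+v|\eta)\le u,\qquad K(\eta,u+v|\zeta)\le v.
\]
For fixed $(\eta,u)$ the map $(\zeta,v)\mapsto(\zeta,u+v)$ is injective. By (F1), fewer than $2^{u+1}$ quadruples begin with $(\eta,u)$. Likewise, fewer than $2^{v+1}$ end with $(\zeta,v)$. Lemma~1 with $r=1$ gives a single machine $R$.

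If $\Phi(e)\le e$, take $u=K(\zeta,e|\eta)$ and $v=e-u$. This quadruple lies in $\Gamma$, so $E\le e+2+c_R$. $\square$

Claim~1 gives $\Phi(E)\le E+O(1)$. If $E>c$, Claim~2 shows that $e=E-c-1$ has $\Phi(e)>e$, and Eq.~\eqref{lip} gives $\Phi(E)\ge E-O(1)$. If $E\le c$, this last bound is trivial. Equation~\eqref{exact} follows. For an optimal run, the two inequalities of Claim~1 add up to an equality within $O(1)$, so each is tight within $O(1)$.

If $|e-\Phi(e)|\le d$, then Eqs.~\eqref{exact} and~\eqref{lip} give $|e-E|\le d+O(\lambda(e-E))$. Fact (F4) yields the uniqueness statement. The same argument, applied only when $E>e$, shows that for $d\ge0$,
\begin{equation}\label{onesided}
\Phi(e)\le e+d\ \Longrightarrow\ E\le e+d+O(\lambda(d)).
\end{equation}
Finally, $\Phi(E+c')\le E+O(\lambda(c'))\le E+c'$ for a large constant $c'$. Together with Claim~2 this proves Eq.~\eqref{minform}. $\square$

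\section{Theorem on the logarithmic term}\label{B}

We use one published result, the sharp form of G\'acs' theorem due to Bauwens and Shen~\cite[Theorem~1]{bs}. For every $n$ there is a string $\eta$ of length $n$ with
\begin{equation}\label{gacs}
K(K(\eta)|\eta)\ge\log n-O(1).
\end{equation}

\noindent\textbf{Proof of Theorem 2.} The first step is a familiar comparison of halting times. It explains why the extra cost is paid only once.

\textbf{\textit{Claim 3:}} Either a fixed algorithm computes $b$ from $(\eta,\zeta,a)$, or a fixed algorithm computes $a$ from $(\eta,\zeta,b)$. In particular $\min\{\Delta_1,\Delta_2\}=O(1)$.

\textbf{\textit{Proof:}} Let $\tau_1$ be the least running time of an $a$-bit program printing $\zeta$ from $\eta$. Let $\tau_2$ be the least running time of a $b$-bit program printing $\eta$ from $\zeta$. Suppose $\tau_1\ge\tau_2$. From $(\eta,\zeta,a)$ we find $\tau_1$ by running all $a$-bit programs in parallel. Then $b$ is the least length of a program printing $\eta$ from $\zeta$ within $\tau_1$ steps. The other case is symmetric. $\square$

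\textbf{\textit{Claim 4:}} $D\le\Delta+O(\lambda(\Delta))$.

\textbf{\textit{Proof:}} Put $e=a+b$. Given $\eta$, describe $(\zeta,e)$ by $\overline{\Delta_1}$, then a $\Delta_1$-bit program for $b$, and then an $a$-bit program for $\zeta$. The last part supplies both $\zeta$ and $a$, so the middle part can be run. Hence
\[
K(\zeta,e|\eta)\le a+\Delta_1+O(\lambda(\Delta_1)).
\]
Adding the symmetric bound and using Claim~3, we get $\Phi(e)\le e+\Delta+O(\lambda(\Delta))$. Apply Eq.~\eqref{onesided}. $\square$

\textbf{\textit{Claim 5:}} $D\ge-O(1)$ and $\Delta\le D+O(\lambda(D))$.

\textbf{\textit{Proof:}} Put $m=K(\zeta,E|\eta)$ and $d=m-a$. By Theorem~1,
\[
d+[K(\eta,E|\zeta)-b]=D+O(1),
\]
and both terms on the left are at least $-O(1)$. Hence $-O(1)\le d\le D+O(1)$.

We now use the Kolmogorov--Levin counting argument, arranged so that its error depends on $d$ only. Let $M\ge1$ be the number of integers $e$ with $K(\zeta,e|\eta)\le m$, and let $r=\lfloor\log M\rfloor\le m$. Consider the strings $\zeta'$ for which at least $2^r$ integers $e$ satisfy $K(\zeta',e|\eta)\le m$. They include $\zeta$. By (F1) there are fewer than $2^{m+1-r}$ of them, and they can be enumerated from $(\eta,m,r)$.

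Describe $\zeta$ by $\overline r$ followed by its index in this enumeration, written in exactly $m+1-r$ bits. The decoder recovers $m$ from the length. Therefore $a\le m-r+O(\lambda(r))$, and (F4) gives $r\le d+O(\lambda(d))$.

Given $(\eta,\zeta,a)$, the number $E$ is described by $\overline d$ and its index among the $M<2^{r+1}$ integers above. Prefixing $\overline D$ describes $b=E-a-D$. Thus
\[
\Delta_1\le r+O(\lambda(d)+\lambda(D))\le D+O(\lambda(D)).
\]
The bound for $\Delta_2$ is symmetric. $\square$

Claims~4 and~5 give $\lambda(D)=O(\lambda(\Delta))$, and part (i) follows. The next two claims prove part (ii).

\textbf{\textit{Claim 6:}} If $|\eta|,|\zeta|\le n$, then $D\le\log n+O(1)$.

\textbf{\textit{Proof:}} By symmetry, assume the first case of Claim~3. Fix a constant $c_0$ with $a\le|\zeta|+c_0$ for all pairs. Put $\ell=\lceil\log(|\zeta|+c_0+1)\rceil$ and $e=a+b+\ell$.

Given $\eta$, a shortest program for $\zeta$ yields $\zeta$ and $a$, and from them $b$ and $\ell$. So $K(\zeta,e|\eta)\le a+O(1)$.

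Given $\zeta$, the number $\ell$ is known. Write $a$ in exactly $\ell$ bits and append a shortest program for $\eta$, whose length is $b$. This shows $K(\eta,e|\zeta)\le\ell+b+O(1)$.

Hence $\Phi(e)\le e+O(1)$, and Eq.~\eqref{onesided} gives $D\le\ell+O(1)$. $\square$

\textbf{\textit{Claim 7:}} The string of Eq.~\eqref{gacs} has $D(\eta,\varnothing)\ge\log n-O(1)$.

\textbf{\textit{Proof:}} Here $a=O(1)$ and $b=K(\eta)$. Theorem~1 gives
\[
E=K(E|\eta)+K(\eta,E)+O(1)\ge K(E|\eta)+b-O(1),
\]
so $K(E|\eta)\le D+O(1)$. Put $\delta=\lceil\log n\rceil-D$. Then $b=E-a-\lceil\log n\rceil+\delta$, and $n$ is known from $\eta$. Therefore
\[
\log n-O(1)\le K(b|\eta)\le D+O(\lambda(\delta)).
\]
This says $\delta\le O(\lambda(\delta))$, so $\delta\le O(1)$. $\square$

\smallskip
\noindent\textbf{Proof of Corollary 1.} For $\zeta=\varnothing$ we have $a=O(1)$, $\Delta_2=O(1)$ and $\Delta_1=\Delta'+O(1)$. This gives (i).

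For (ii), take $\eta$ from Eq.~\eqref{gacs}, and let $U(\eta,p)=(\varnothing,q)$ with $|p|\le\gamma\log n$. Put $\delta=|q|-K(\eta)$, so that $\delta\ge-O(1)$ by Claim~1. Given $\eta$, the number $K(\eta)$ is described by $\overline{|p|}$, then $p$, and then $\delta$ in signed binary. Hence
\[
\log n\le\gamma\log n+\lambda(\delta)+O(\log\log n),
\]
which gives the stated bound on $\delta$. $\square$

\section{Theorem on noisy and quantum computation}\label{C}

\noindent\textbf{Proof of Theorem 3.} Define
\[
w(\eta,u,\zeta,v)=\sum_{|p|=u}\ \sum_{|q|\le v}W(\zeta,q|\eta,p).
\]
Any state $\rho$ of the provided register satisfies $\rho\le I$, so the success probability is at most $w$. The hypothesis thus gives $w(\eta,u,\zeta,v)>2^{-k}$. By Definition~2,
\begin{equation}\label{budget}
\sum_\zeta w(\eta,u,\zeta,\infty)\le2^u,\quad
\sum_{\eta,u}w(\eta,u,\zeta,v)\le2^{v+1}.
\end{equation}

We cannot apply Lemma~1 to all quadruples with $w>2^{-k}$, since each would recur with every larger $v$. We select some of them instead. Let $W_t$ be computable rational approximations of finite support that increase to $W$, with corresponding sums $w_t$. Fix a triple $(\eta,u,\zeta)$ and omit it from the notation. At stage $t$:
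\begin{itemize}
\item Check whether $w_t(v)>2^{-k}$ for some $v$ that is smaller than all values selected so far for this triple.
\item If so, select the least $v'$ with $w_t(v')>2^{-k-1}$, and put $(\eta,u,\zeta,v')$ into $\Gamma_k$.
\end{itemize}
The set $\Gamma_k$ is enumerable uniformly in $k$. The values selected for a triple strictly decrease. If $w(v)>2^{-k}$, then some $v'\le v$ is eventually selected.

\textbf{\textit{Claim 8:}} $\Gamma_k$ satisfies Lemma~1 with $r=k+2$.

\textbf{\textit{Proof:}} Suppose $v'$ is selected at stage $s$, and the next selection for the triple is triggered by $v<v'$ at stage $t$. The minimality of $v'$ gives $w_s(v)\le2^{-k-1}$, whereas $w_t(v)>2^{-k}$. So $w_t(\infty)-w_s(\infty)>2^{-k-1}$. The first selection also needs at least this much mass. A triple therefore has at most $2^{k+1}w(\infty)$ selections. By Eq.~\eqref{budget}, at most $2^{u+k+1}$ quadruples begin with $(\eta,u)$.

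Each quadruple ending with $(\zeta,v')$ has $w>2^{-k-1}$. By Eq.~\eqref{budget} there are at most $2^{v'+k+2}$ of them. $\square$

Let $R_k$ be the resulting machine. Set $R(\eta,\overline kp)=(\zeta,\overline kq)$ whenever $R_k(\eta,p)=(\zeta,q)$. This is a single reversible machine, and
\[
E_R(\eta,\zeta)\le u+v+2(k+2)+2|\overline k|.
\]
Equation~\eqref{noise} follows.

For sharpness, take the protocol with $W(\zeta,\varnothing|\eta,\varnothing)=2^{-|\eta|}$ for $|\zeta|=|\eta|$, and all other entries zero. It converts any two strings of length $k-1$ into each other with $u=v=0$ and probability $2^{1-k}$. By (F1) and Claim~1, at least half of these pairs have $E\ge2k-O(1)$. $\square$

\section{Theorem on the finite-time cost}\label{Dapp}

\noindent\textbf{Proof of Theorem 4.} There are two ways to obtain $\zeta$: have it provided outright ($i=0$), or run a program ($i=1$). There are two ways to dispose of $\eta$: erase it outright ($j=0$), or cancel it against a program ($j=1$). Put
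\begin{gather*}
a_0=b_0=n,\quad a_1=a,\quad b_1=b,\quad a_0'=b_0'=0,\\
a_1'=(a-\kappa\log N)_+,\qquad b_1'=(b-\kappa\log N)_+,\\
u_{ij}=a_i+b_j',\qquad v_{ij}=b_j+a_i'.
\end{gather*}
Then $L:=\varphi(a)+\varphi(b)=\min_{i,j}(u_{ij}+v_{ij})$. We show that these four strategies can be realized, and that no circuit improves on all of them.

\textbf{\textit{Claim 9:}} For each $(i,j)$, a circuit with at most $N$ calls converts all linked pairs with at most $u_{ij}+O(1)$ provided and $v_{ij}+O(1)$ erased bits.

\textbf{\textit{Proof:}} We combine Bennett's cancellation~\cite{bennett} with a partial version of the program search in~\cite{lv}. Let $k=\lfloor\kappa\log(N/N_0)\rfloor$. Let $p$ and $q$ be the lexicographically first programs with $f(p,\eta)=\zeta$ and $g(q,\zeta)=\eta$. Split them as $p=p'p''$ and $q=q'q''$, with $|p''|=\min\{a,k\}$ and $|q''|=\min\{b,k\}$. Given $(\eta,\zeta,p')$, the string $p''$ is the first suffix that works. The same holds for $q''$ given $(\eta,\zeta,q')$.

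For $i=j=1$, provide $p$ and $q'$ and proceed as follows, with all additions modulo two.
\begin{itemize}
\item Add $f(p,\eta)=\zeta$ to an empty register.
\item Find $p''$ by search and add it to the register holding $p''$, which becomes zero. Undo the search.
\item Find $q''$ by search and add it to an empty register. Undo the search.
\item Add $g(q,\zeta)$ to the register holding $\eta$, which becomes zero.
\end{itemize}
After a fixed rearrangement of registers, the data is $\zeta$ and the garbage is $(p',q)$. We have provided $a+(b-k)_+$ bits and we erase $b+(a-k)_+$.

For $i=0$, provide $\zeta$ in place of $p$ and omit the first two steps. For $j=0$, omit $q'$ and the last two steps, and leave $\eta$ as garbage. Since $k=\kappa\log N-O(1)$, the counts are as claimed. Classically the searches take $O(2^k)$ calls.

For $\kappa=2$ we use the algorithm of D\"urr and H\o yer~\cite{dh}. It finds the position of the least of $M$ distinct table entries with $O(\sqrt M)$ queries and success probability at least $1/2$. Order the suffixes with the working ones first, breaking ties lexicographically. The best of five runs is correct with probability at least $31/32$.

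Defer the measurements, so that the search is a unitary that leaves its inputs unchanged. On a basis input, the sequence search, add, undo gives a vector whose inner product with the ideal result equals the success probability. The two vectors are therefore at distance at most $\sqrt{2/32}=1/4$. The ideal intermediate states are basis states, so the final distance is at most $1/2$ and the failure probability is at most $1/4$.

In both cases the number of calls is at most $N_0\,2^{k/\kappa}\le N$, for a suitable constant $N_0$. $\square$

For the lower bound, assume first that $a,b\le n$. We use boxes that ignore their second argument. Choose independently and uniformly two functions
\[
f_0:\{0,1\}^a\to\{0,1\}^n,\qquad g_0:\{0,1\}^b\to\{0,1\}^n,
\]
two programs $p,q$, and two $n$-bit strings $\eta,\zeta$. Let $f_1$ agree with $f_0$ except that $f_1(p)=\zeta$. Let $g_1$ agree with $g_0$ except that $g_1(q)=\eta$. Then $f_1,g_1,p,q$ are independent and uniform, and $(\eta,\zeta)$ is linked by $(f_1,g_1)$.

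\textbf{\textit{Claim 10:}} Suppose that for every $(i,j)$, either $u\le u_{ij}-d$ or $v\le v_{ij}-d$. Then a given circuit with $N$ calls to $(f_1,g_1)$ converts $\eta$ into $\zeta$, with $u$ provided and $v$ erased bits, on a set of instances of probability at most
\begin{equation}\label{avg}
384\cdot2^{-d}+2^{a-n}+2^{b-n}.
\end{equation}

\textbf{\textit{Proof:}} Let $V_{ij}$ be the unitary of the circuit with boxes $(f_i,g_j)$. Let $A_\eta$ and $B_\zeta$ project onto the allowed initial and final states. Their ranks are $2^u$ and $2^v$, and projectors for different data strings are orthogonal. An allowed initial state satisfies $\rho\le A_\eta$, so conversion implies
\begin{equation}\label{succ}
\|B_\zeta V_{11}A_\eta\|_2^2\ge2/3.
\end{equation}

Let $\mathcal G$ be the event that $p$ is the only preimage of $\zeta$ under $f_1$ and $q$ is the only preimage of $\eta$ under $g_1$. It fails with probability at most $2^{a-n}+2^{b-n}$. For a random operator $X$, define a seminorm by
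\[
\|X\|_*^2=\mathbb E\big[\mathbf 1_{\mathcal G}\,\|B_\zeta XA_\eta\|_2^2\big].
\]
Put $X_{i0}=V_{i0}$ and $X_{i1}=V_{i1}-V_{i0}$.

\textit{Step 1: the cost of selecting the output.} We have
\begin{equation}\label{s1}
\|X_{ij}\|_*^2\le2^{-a_i}\,\mathbb E\|X_{ij}A_\eta\|_2^2.
\end{equation}
To see this, condition on $(f_i,g_0,q,\eta)$, which fixes $X_{ij}A_\eta$. For $i=0$, the string $\zeta$ is still uniform, and $\sum_\zeta B_\zeta\le I$. For $i=1$, the program $p$ is still uniform and $\zeta=f_1(p)$. Only those $p$ whose value has no other preimage contribute, and their projectors $B_{f_1(p)}$ sum to at most $I$.

\textit{Step 2: the cost of locating $q$.} We have
\begin{equation}\label{s2}
\mathbb E\|X_{ij}A_\eta\|_2^2\le4\cdot2^{u-b_j'}.
\end{equation}
If $b_j'=0$, this holds because $X_{ij}$ has operator norm at most two. Otherwise $j=1$, and we use the hybrid argument of Bennett, Bernstein, Brassard and Vazirani~\cite{bbbv}.

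Fix $(f_i,g_0,\eta)$ and a basis vector $\psi$ in the range of $A_\eta$. Let $\psi_t$ be the state before call $t$ in the run with boxes $(f_i,g_0)$. It does not depend on $q$. Let $\Pi_q$ project onto calls to $g$ with program $q$. The call gates for $g_0$ and $g_1$ agree on the kernel of $\Pi_q$. Replacing them one at a time gives
\[
\|X_{i1}\psi\|\le2\sum_{t=1}^N\|\Pi_q\psi_t\|.
\]
By the Cauchy--Schwarz inequality and $\sum_q\Pi_q\le I$, we get $\sum_q\|X_{i1}\psi\|^2\le4N^2$. For a classical circuit, the two runs coincide unless $q$ is one of the at most $N$ programs called, so the sum is at most $2N$.

In both cases the mean over $q$ is at most $4N^\kappa2^{-b}$. Summing over the $2^u$ vectors $\psi$ proves Eq.~\eqref{s2}.

\textit{Step 3: separating the four strategies.} Write $V_{11}=\sum_{i,j}Y_{ij}$, where
\begin{gather*}
Y_{00}=V_{00},\quad Y_{10}=V_{10}-V_{00},\quad Y_{01}=V_{01}-V_{00},\\
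Y_{11}=V_{11}-V_{10}-V_{01}+V_{00}.
\end{gather*}
Then $Y_{0j}=X_{0j}$ and $Y_{1j}=X_{1j}-X_{0j}$. Steps 1 and 2 give $\|X_{ij}\|_*\le2\cdot2^{(u-u_{ij})/2}$. Since $u_{1j}\le u_{0j}$,
\begin{equation}\label{yu}
\|Y_{ij}\|_*\le4\cdot2^{(u-u_{ij})/2}.
\end{equation}

\textit{Step 4: time reversal.} A call is its own inverse, so the inverse circuit also makes $N$ calls. Moreover $\|B_\zeta XA_\eta\|_2=\|A_\eta X^\dagger B_\zeta\|_2$. The random instance and the decomposition into the $Y_{ij}$ are symmetric under exchanging the two directions. Steps 1--3 for the inverse circuit therefore give
\begin{equation}\label{yv}
\|Y_{ij}\|_*\le4\cdot2^{(v-v_{ij})/2}.
\end{equation}

By hypothesis, one of Eqs.~\eqref{yu} and~\eqref{yv} gives $\|Y_{ij}\|_*\le4\cdot2^{-d/2}$ for each $(i,j)$. Hence $\|V_{11}\|_*^2\le256\cdot2^{-d}$. Markov's inequality, Eq.~\eqref{succ} and the bound on the failure of $\mathcal G$ prove Eq.~\eqref{avg}. $\square$

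Suppose that $a,b\le n-2$ and $u+v\le L-20$. Then Claim~10 applies with $d=10$, and the bound~\eqref{avg} is less than one. So some linked pair is not converted, and $E_\kappa>L-20$.

If $a$ or $b$ exceeds $n-2$, restrict the corresponding box to depend on the first $n-2$ program bits. This lowers $L$ by at most four, so $E_\kappa>L-24$ for all $n\ge2$. For $n<2$ that bound is trivial. Together with Claim~9, this proves Theorem~4. $\square$

\smallskip
\noindent\textbf{Proof of Proposition 1.} The map $(G(s),\varnothing)\mapsto(\varnothing,s)$ is a reversible machine, which gives the first statement.

Let $R$ be a reversible TM with the stated time limit. Consider the test that accepts $\eta$ if $R(\eta,p)=(\varnothing,q)$ within that limit, for some $|p|\le\gamma b-c\log b$ and $|q|\le2b$. For a large constant $c$, trying every $p$ gives a circuit of size at most $2^{\gamma b}$. Since $R$ is injective, the test accepts fewer than $2^{2b+1}$ strings. It therefore accepts $G(s)$ for at most a fraction $1/10+2^{1-b}$ of the seeds.

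Since $R$ and $G$ are injective, at most $1/16$ of the seeds admit an erasure with $|q|<b-4$. For large $b$, at least $4/5$ of the seeds lie outside both exceptional sets. For these, every erasure has either $|q|>2b$, or both $|p|>\gamma b-c\log b$ and $|q|\ge b-4$. $\square$

\end{document}
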